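\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Complemented subspaces of extremely non-complex spaces]
{Every Banach space is $1$-complemented in an extremely
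non-complex space of the same density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A real Banach space is extremely non-complex if
$\|\Id+T^2\|=1+\|T^2\|$ for all of its operators $T$. Koszmider,
Mart\'{\i}n and Mer\'{\i} found the first infinite-dimensional
examples, among them spaces with complemented copies of
$C(2^\omega)$ and of $\ell_\infty$. We prove that, for each
infinite cardinal $\kappa$, every Banach space of density at most
$\kappa$ is isometric to a $1$-complemented subspace of an
extremely non-complex space of density $\kappa$, and indeed of
$2^\kappa$ pairwise nonisomorphic ones. We also prove that, for
uncountable $\kappa$, every compact space of weight less than
$\kappa$ is a retract of a compact space $K$ of weight $\kappa$
with $C(K)$ extremely non-complex. Thus the densities of the
infinite-dimensional extremely non-complex $C(K)$ spaces are
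exactly the uncountable cardinals. All the results hold in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real, operators are bounded and linear, and
$L(X)$ is the algebra of operators on $X$. Compact spaces are
Hausdorff and nonempty. An operator $T\in L(X)$ satisfies the
\emph{Daugavet equation} when
\begin{equation}\label{DE}\tag{DE}
\|\Id+T\|=1+\|T\|.
\end{equation}
Our purpose is to determine which Banach spaces occur as
complemented subspaces of the members of the following class.

\begin{definition}[\cite{KMM1}]
A Banach space $X$ is \emph{extremely non-complex} if $T^2$
satisfies \eqref{DE} for every $T\in L(X)$.
\end{definition}

Such a space carries no operator with $T^2=-\Id$, that is, no
complex structure. In particular, it is not isomorphic to the
square of any Banach space.

We first recall the earlier work. The existence of examples other
than $\R$ was asked in \cite[Question~4.11]{KaMM} and proved by
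P.~Koszmider, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{KMM1}. They
showed that $C(K)$ is extremely non-complex when $K$ is perfect
and $C(K)$ has few operators in the sense of
\cite{Koszmider,Plebanek}. By gluing such spaces they obtained one
example with a complemented copy of $C(2^\omega)$ and another with
a $1$-complemented copy of $\ell_\infty$. In \cite{KMM2} they
constructed, for each separable $E$, an extremely non-complex
space whose dual contains $E^*$ as an $L$-summand. All these
spaces are nonseparable. The criterion of \cite{KMM1} also applies
to the spaces with few operators which exist consistently in
density below the continuum \cite{Fajardo} and, under the
generalized continuum hypothesis, in arbitrarily large densities
\cite{KSS}.

There are strong restrictions as well. Extremely non-complex
spaces have positive numerical index \cite{MM}, and J.~Langemets
\cite{Langemets} has recently shown that in dimension greater than
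one they have the Daugavet property. Moreover, a nonzero
projection $P$ on such a space whose range has a complex structure
must satisfy $\|\Id-P\|\geq2$, see \cite[Section~1]{KMM1}. Our main
result says that there is no restriction at all on the range of a
norm-one projection, even when the density is prescribed.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal and let $E$ be a Banach space
of density at most $\kappa$. Then $E$ is isometric to a
$1$-complemented subspace of an extremely non-complex Banach space
$X$ of density $\kappa$. There are $2^\kappa$ pairwise
nonisomorphic such spaces $X$.
\end{theorem}

The class of spaces $E$, the projection constant, the density and
the number of examples are all best possible. For instance, each
of $\ell_2$, $L_1[0,1]$ and $C[0,1]$ is $1$-complemented in a
\emph{separable} extremely non-complex space.

An infinite-dimensional separable $C(K)$ space is never extremely
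non-complex. Our second result shows that this is the only
limitation on the density within the class considered in
\cite{KMM1}.

\begin{theorem}\label{thm:CK}
Let $\kappa$ be an uncountable cardinal and let $L$ be a compact
space of weight less than $\kappa$. Then $L$ is a retract of a
compact space $K$ of weight $\kappa$ such that $C(K)$ is extremely
non-complex. In particular, $C(L)$ is isometric to a
$1$-complemented subspace of $C(K)$.
\end{theorem}

As in \cite[Section~4]{KMM1}, we glue together pieces that
interact very little with each other. Our pieces need not have few
operators or the Daugavet property. They only have to supply
eigenvectors, exact or approximate, for every operator or its
adjoint. The Daugavet equation is then produced by attaching a
piece at each member of a norming set and repeating this
infinitely often.

Section~\ref{sec:CK} proves Theorem~\ref{thm:CK}, and there the
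pieces are ladder system spaces. Stationary sets are a known tool
for controlling operators on $C(K)$ spaces: see \cite{KKL}, and
especially \cite{KKM}, where ladder system spaces are used to
count isomorphism types in uncountable regular densities.

The other three sections prove Theorem~\ref{thm:main}. Here the
bounded approximation property has to be given up
(Remark~\ref{rem:BAP}). The construction of
Section~\ref{sec:blocks} combines the comparison of consecutive
traces due to P.~Enflo \cite{Enflo} and A.~M.~Davie \cite{Davie}
with the rigidity of random finite-dimensional spaces discovered
by E.~Gluskin \cite{Gluskin}. Sums of random spaces with varying
exponents were used by S.~Szarek \cite{Szarek} to exclude complex
structures and by P.~Mankiewicz \cite{Mankiewicz} to obtain
multiplicative functionals on $L(X)$. In Section~\ref{sec:rigid}
we get $2^\kappa$ unrelated pieces by adapting the ladder
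arguments for rigid relations and rigid abelian groups from
\cite{VPH,Shelah}. A counting argument of W.~B.~Johnson and
A.~Szankowski \cite{JS} shows that most of the pieces are also
unrelated to $E$. They are assembled in Section~\ref{sec:main}.

\section{The first examples: ladder systems}\label{sec:CK}

For each ordinal $\alpha$ of cofinality $\omega$ under
consideration we fix a \emph{ladder}, that is, a strictly
increasing sequence $(\alpha_n)$ of successor ordinals with
supremum $\alpha$. For a regular uncountable cardinal $\lambda$
put $\Sigma_\lambda=\{\alpha<\lambda:\cf\alpha=\omega\}$. We need
the following standard facts \cite[Chapter~8]{Jech}.

\begin{fact}
The set $\Sigma_\lambda$ can be partitioned into $\lambda$
stationary sets. A union of fewer than $\lambda$ nonstationary
sets is nonstationary. If $N_\beta$ is nonstationary for every
$\beta<\lambda$, so is the diagonal union
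$\{\alpha:\alpha\in N_\beta\text{ for some }\beta<\alpha\}$. For
each $g:\lambda\to\lambda$, the ordinals $\alpha$ with
$g(\beta)<\alpha$ for all $\beta<\alpha$ form a closed unbounded
set.
\end{fact}

The phrase \emph{for almost all} will mean outside a nonstationary
set. Given a stationary set $S\subseteq\Sigma_\lambda$, the
\emph{ladder system space} $G_S$ is the set $\lambda$ with the
following topology: points outside $S$ are isolated, and the basic
neighbourhoods of $\alpha\in S$ are the sets
$\{\alpha\}\cup\{\alpha_n:n\geq m\}$. This is a locally compact
Hausdorff space whose compact subsets are countable. The set $S$
is closed and discrete, and every interval $[0,\alpha]$ is clopen.
For an open subset $O$ of a locally compact space $G$ we regard
$C_0(O)$ as a subspace of $C_0(G)$.

Call a family of subspaces of a Banach space \emph{sparse} if each
bounded functional vanishes on all but countably many of them. The
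spaces $C_0(O_j)$, for pairwise disjoint open sets $O_j$, form a
sparse family.

\begin{lemma}\label{lem:ladder}
Let $S\subseteq\Sigma_\lambda$ be stationary and let $H$ be either
a point or a ladder system space of cardinality less than
$\lambda$. Given an operator $U:X\to C_0(G_S\times H)$, define
$U_\alpha:X\to C_0(H)$ by $U_\alpha x=(Ux)(\alpha,\cdot)$.
\begin{enumerate}
\item[(a)] If $X'\subseteq X$ has density less than $\lambda$,
then $U_\alpha|_{X'}=0$ for all sufficiently large
$\alpha<\lambda$.
\item[(b)] Let $(X_j)$ be a sparse family in $X$ and let
$N_j\subseteq\lambda$ be nonstationary sets. Then almost all
$\alpha\in S$ have the following property: $U_\alpha|_{X_j}=0$ for
every $j$ such that $\alpha\in N_j$.
\item[(c)] Suppose that $X=C_0(G_{S'}\times H)$ with
$S'\subseteq\Sigma_\lambda$ stationary. For almost all
$\alpha\in S$, the function $U_\alpha f$ depends only on
$f(\alpha,\cdot)$, and $U_\alpha=0$ if $\alpha\notin S'$.
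\end{enumerate}
\end{lemma}

By (b), if for each $j$ the operator $U_\alpha$ vanishes on $X_j$
for almost all $\alpha\in S$, then it vanishes on the closed span
of the $X_j$ for almost all $\alpha\in S$.

\begin{proof}
Every function in $C_0(G_S\times H)$ vanishes off a countable set,
and this gives (a). For the other parts, note that
\begin{equation}\label{eq:limit}
U_\alpha x=\lim_n U_{\alpha_n}x\quad\text{pointwise on }H
\qquad(\alpha\in S,\ x\in X).
\end{equation}

(b) The set $J_\beta=\{j:U_\beta|_{X_j}\neq0\}$ has cardinality at
most $|H|\cdot\omega<\lambda$, so
$N'_\beta=\bigcup_{j\in J_\beta}N_j$ is nonstationary. Take
$\alpha\in S$ outside the diagonal union of the sets $N'_\beta$.
If $j\in J_\alpha$, then $j\in J_{\alpha_n}$ for some $n$ by
\eqref{eq:limit}, and so $\alpha\notin N_j$.

(c) Radon measures on $G_{S'}\times H$ are carried by countable
sets. Hence for each $\beta$ there is $\beta'<\lambda$ such that
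$U_\beta f$ depends only on the restriction of $f$ to
$[0,\beta')\times H$. Let $O_\beta\subseteq[0,\beta]$ be a compact
open neighbourhood of $\beta$ in $G_{S'}$. By (a), $U_\alpha$
vanishes on $C_0(O_\beta\times H)$ for large $\alpha$. Using
\eqref{eq:limit}, we see that almost all $\alpha\in S$ have these
two properties:
\begin{itemize}
\item $U_\alpha f$ depends only on the restriction of $f$ to
$[0,\alpha)\times H$;
\item $U_\alpha$ vanishes on $C_0(O_\beta\times H)$ for every
$\beta<\alpha$, and hence on $C_0([0,\alpha)\times H)$.
\end{itemize}
If $f(\alpha,\cdot)=0$, or if $\alpha\notin S'$, the restriction
of $f$ to $[0,\alpha)\times H$ belongs to
$C_0([0,\alpha)\times H)$. Thus $U_\alpha f=0$ in both cases.
\end{proof}

Fix infinite cardinals $\nu<\kappa$. We choose a family
$(G_j)_{j\in J}$ of $\kappa$ locally compact spaces as follows.

If $\kappa$ is regular, it consists of the spaces $G_S$, where $S$
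runs through $\kappa$ disjoint stationary subsets of
$\Sigma_\kappa$.

If $\kappa$ is singular, put $\mu=\max\{\omega_1,\cf\kappa\}$.
Take regular cardinals $\lambda_i$ ($i<\cf\kappa$), greater than
$\mu$ and $\nu$ and with supremum $\kappa$, and disjoint
stationary sets $R_i\subseteq\Sigma_\mu$. The family consists of
the spaces $G_S\times G_{R_i}$, where $i<\cf\kappa$ and $S$ runs
through $\lambda_i$ disjoint stationary subsets of
$\Sigma_{\lambda_i}$.

\begin{prop}\label{prop:points}
Let $X$ be the closed span of a subspace $X_*$ of density at most
$\nu$ and a sparse family $(X_j)_{j\in J}$, where $X_j$ is
identified isometrically with $C_0(G_j)$. Let $j\in J$ and let
$U:X\to C_0(G_j)$ be an operator. Then, for uncountably many
$y\in G_j$, the functional $U^*\delta_y$ vanishes on $X_*$ and on
all $X_i$ with $i\neq j$, and is a multiple of $\delta_y$ on
$X_j$.
\end{prop}

\begin{proof}
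If $\kappa$ is regular and $G_j=G_S$, then almost all $y\in S$
work, by Lemma~\ref{lem:ladder} with $H$ a point.

Let $\kappa$ be singular and let $G_j=G_S\times G_R$ with
$S\subseteq\Sigma_\lambda$. Say that an operator $V$ with values
in $C_0(G_R)$ is \emph{negligible} if $V^*\delta_\beta=0$ for
almost all $\beta\in R$. We claim that, for each $i\neq j$, the
operator $U_\alpha|_{X_i}$ is negligible for almost all
$\alpha\in S$.

Write $G_i=G_{S'}\times G_{R'}$. If $R'=R$, then
$S'\subseteq\Sigma_\lambda\setminus S$, and part (c) of the lemma
proves the claim. Otherwise $R'\cap R=\varnothing$. The subspaces
$C_0(\{\gamma\}\times G_{R'})$, for $\gamma\notin S'$, form a
sparse family and have density $\mu<\lambda$. By (a) and (b), for
almost all $\alpha\in S$ the operator $U_\alpha$ vanishes on all
of them. For such $\alpha$, the operator $U_\alpha|_{X_i}$ factors
through the restriction map onto $C_0(S'\times G_{R'})$, which is
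a $c_0$-sum of copies of $C_0(G_{R'})$. Now use the lemma at the
cardinal $\mu$, with $H$ a point. The induced operator is
negligible on each summand by (c), and so on the whole sum by (b).
This proves the claim.

Apply (b) with $N_i$ the exceptional set in the claim, together
with (a) and (c). We get a single $\alpha\in S$ such that
$U_\alpha|_{X_i}$ is negligible for all $i\neq j$, $U_\alpha$
vanishes on $X_*$, and
\[
U_\alpha f=V\bigl(f(\alpha,\cdot)\bigr)\qquad(f\in X_j)
\]
for some $V\in L(C_0(G_R))$. By (b) and (c) at the cardinal $\mu$,
the point $y=(\alpha,\beta)$ works for almost all $\beta\in R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
Choose an infinite $\nu<\kappa$ which is at least the weight of
$L$. Split $J$ into sets $J_0,J_1,\dots$ of cardinality $\kappa$,
and let $K_0=L$. Given a compact space $K_k$ of weight at most
$\kappa$, pick a dense family $(x_j)_{j\in J_k}$ in it,
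repetitions being allowed. Let $A_k$ be the one-point
compactification of the disjoint union of the $G_j$, $j\in J_k$,
and set
\[
K_{k+1}=\bigl(K_k\times\{\infty\}\bigr)\cup
\bigcup_{j\in J_k}\bigl(\{x_j\}\times G_j\bigr).
\]
This is a closed subset of $K_k\times A_k$. We identify $K_k$ with
$K_k\times\{\infty\}$ and $G_j$ with $\{x_j\}\times G_j$. The
first coordinate is a retraction of $K_{k+1}$ onto $K_k$, through
which we regard $C(K_k)$ as a subspace of $C(K_{k+1})$. Then
$C(K_{k+1})$ is the closed span of $C(K_k)$ and the spaces
$X_j=C_0(G_j)$, $j\in J_k$.

Let $K$ be the inverse limit of the $K_k$. Each $K_k$ is a retract
of $K$ and their union is dense, so $\{x_j:j\in J\}$ is dense in
$K$. The space $C(K)$ is the closed span of $X_*=C(L)$ and the
$X_j$, $j\in J$. It contains $c_0(\kappa)$, and so its density,
which is the weight of $K$, equals $\kappa$. The family
$(X_j)_{j\in J}$ is sparse, being a countable union of disjointly
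supported families.

Fix $T\in L(C(K))$ and $j\in J$. Define $Q_j:C(K)\to C_0(G_j)$ by
\[
(Q_jf)(y)=f(y)-f(x_j).
\]
This operator is the identity on $X_j$ and vanishes on $X_*$ and
on the other $X_i$. Proposition~\ref{prop:points}, applied to
$Q_jT$, gives uncountably many $y\in G_j$ such that
$T^*Q_j^*\delta_y$ is a multiple of
$Q_j^*\delta_y=\delta_y-\delta_{x_j}$. Choose one which is not an
atom of the measure $m=(T^2)^*\delta_{x_j}$, and let $c\in\R$ be
the corresponding eigenvalue of $T^*$. Then
\[
(\Id+T^2)^*\delta_y=(1+c^2)\delta_y+(m-c^2\delta_{x_j}),
\]
and the two terms on the right are mutually singular. Therefore
\[
\|\Id+T^2\|\geq1+c^2+\|m-c^2\delta_{x_j}\|
\geq1+\|(T^2)^*\delta_{x_j}\|.
\]
Since the points $x_j$ are dense, the supremum of the last
expression over $j$ is $1+\|T^2\|$.
\end{proof}

\begin{corollary}
An infinite cardinal is the density of an infinite-dimensional
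extremely non-complex $C(K)$ space if and only if it is
uncountable.
\end{corollary}

\begin{proof}
Only the separable case remains. If $K$ is infinite and $C(K)$ is
extremely non-complex, then $K$ is perfect
\cite[Section~2]{KMM1}, hence uncountable. Were $K$ metrizable,
Miljutin's theorem \cite[Theorem~4.4.8]{AK} would make $C(K)$
isomorphic to $C(2^\omega)$, which is isomorphic to its square.
\end{proof}

\begin{remark}
For metrizable $L$, Theorem~\ref{thm:CK} gives every possible
infinite weight of $K$. For nonmetrizable $L$ we do not know
whether $K$ can always be given the same weight as $L$. No such
gap occurs in Theorem~\ref{thm:main}.
\end{remark}

\section{Building blocks: approximate eigenvectors}
\label{sec:blocks}

In this section we attach a Banach space to each sequence of
contractions on $W=\ell_1(\Gamma)$, where $\Gamma$ is an infinite
set. Every operator between two of these spaces will act on
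certain test vectors almost like an operator on $W$ that
intertwines the sequences asymptotically. It is essential that the
error depends only on the norm of the operator.

The letter $C$ stands for absolute constants, and $\Av$ for the
average over a finite set. For $n\geq1$ put
\[
t_n=2^{2^n},\qquad d_n=t_n^{10},\qquad q_n=200(1+1/n).
\]
Thus $t_{n+1}=t_n^2$. Take disjoint sets $V_n$ with
$|V_n|=t_n^{200}$, and split each into two halves $V_n^0$ and
$V_n^1$. Observe that $|V_n|^{1/q_n}\leq t_n$. Write
$V=\bigcup_nV_n$ and $I_n=V_1\cup\dots\cup V_{n+1}$.

Let $\Omega=\prod_n\{-1,1\}^{d_n}$ carry the uniform product
probability, and write $\sigma(n)$ for the $n$-th block of
$\sigma\in\Omega$. Under the sign $\E$, the letters $\sigma$ and
$\tau$ denote independent random points of $\Omega$. Let
$\mathcal P_n(W)$ be the space of $W$-valued polynomials
$P(\sigma,\tau)$ of degree at most two in the coordinates of the
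first $n+1$ blocks of $\sigma$ and $\tau$. We use the following
case of Bonami's inequality \cite{Bonami}.

\begin{fact}\label{fact:Bonami}
Every real polynomial $P$ of degree at most two in independent
symmetric signs satisfies $\|P\|_r\leq C\|P\|_1$ for
$1\leq r\leq1000$.
\end{fact}

\begin{lemma}\label{lem:random}
There are points $\sigma_v\in\Omega$ $(v\in V)$ and $n_0\geq2$
with the following property. Let $n\geq n_0$,
$P\in\mathcal P_n(W)$ and $U\subseteq I_n$. If
\[
\E\|P(\sigma,\tau)\|\leq\rho\quad\text{and}\quad
\E\|P(\sigma,\sigma_w)\|\leq\rho\quad(w\in U),
\]
then
\begin{equation}\label{eq:two}
\Av_{v\in V_n}\ \max_{w\in U\setminus\{v\}}
\|P(\sigma_v,\sigma_w)\|\leq5t_n\rho.
\end{equation}
In particular, if $P$ does not depend on $\tau$, then
\begin{equation}\label{eq:one}
\Av_{v\in V_n}\|P(\sigma_v)\|\leq5t_n\,\E\|P(\sigma)\|.
\end{equation}
\end{lemma}

\begin{proof}
Choose the points $\sigma_v$ independently at random. Fix
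$n\geq2$, and let $t=t_n$ and $D=\dim\mathcal P_n(\R)$. There are
at most $4t^{20}$ variables, so $D\leq16t^{40}\leq t^{41}$. Also,
$|I_n|\leq2t^{400}$. Each Walsh coefficient of
$P\in\mathcal P_n(\R)$ is bounded by $\|P\|_1$, whence
\begin{equation}\label{eq:sup}
\|P\|_\infty\leq D\|P\|_1.
\end{equation}
Let $\mathcal N$ be a $1/D$-net in the unit ball of
$(\mathcal P_n(\R),\|\cdot\|_1)$ with at most $(3D)^D$ elements.

Call an ordered pair $(v,w)$ of distinct elements of $I_n$
\emph{heavy} for $P\in\mathcal N$ if $|P(\sigma_v,\sigma_w)|>t$.
By Fact~\ref{fact:Bonami} this has probability at most
$Ct^{-1000}$, and pairwise disjoint pairs give independent events.
So the probability that some $P\in\mathcal N$ has $D$ pairwise
disjoint heavy pairs is at most
\[
\bigl(3D\,|I_n|^2\,Ct^{-1000}\bigr)^D\leq(Ct^{-159})^D.
\]
These bounds are summable in $n$. We may therefore fix the points
so that, for all $n\geq n_0$, this event does not occur.

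Let $n\geq n_0$ and $P\in\mathcal P_n(\R)$. If $P\neq0$,
approximate $P/\|P\|_1$ by an element of $\mathcal N$ and take a
maximal disjoint family of heavy pairs for that element. By
\eqref{eq:sup} we get a set $F(P)\subseteq I_n$ with
$|F(P)|\leq2D$ such that
\[
|P(\sigma_v,\sigma_w)|\leq2t\|P\|_1
\qquad(v,w\in I_n\setminus F(P),\ v\neq w).
\]
Put $F(0)=\varnothing$. The same applies to the polynomials
$P_w(\sigma,\tau)=P(\sigma,\sigma_w)$. As they do not depend on
$\tau$, we have $|P(\sigma_v,\sigma_w)|\leq2t\|P_w\|_1$ for all
$v\in I_n\setminus F(P_w)$. The set
\[
F^*(P)=F(P)\cup\bigcup_{w\in F(P)}F(P_w)
\]
has at most $6D^2$ elements, and all distinct $v,w\in I_n$ satisfy
\[
|P(\sigma_v,\sigma_w)|\leq2t\bigl(\|P\|_1+\|P_w\|_1\bigr)
+D\|P\|_1\,\mathbf 1_{F^*(P)}(v).
\]

Finally, let $P=(P^\gamma)_{\gamma\in\Gamma}$ be as in the
statement. Summing the last inequality over the coordinates gives
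\[
\max_{w\in U\setminus\{v\}}\|P(\sigma_v,\sigma_w)\|
\leq4t\rho+D\sum_{\gamma}\|P^\gamma\|_1\,
\mathbf 1_{F^*(P^\gamma)}(v).
\]
The average of the last term over $V_n$ is at most
$6D^3t^{-200}\rho\leq\rho$.
\end{proof}

These points are fixed from now on. Let $\bS=(S_n)_{n\geq1}$ be a
sequence of contractions on $W$, and put $S_n^0=\Id$ and
$S_n^1=S_n$. Consider sequences $h=(h_n)$ of functions
$h_n:\Omega\to W$ of the form
\[
h_n(\tau)=\sum_{i=1}^{d_n}\tau(n)_i\,\xi_{n,i}
\qquad(\xi_{n,i}\in W).
\]
For such a sequence define
\[
h[v]=h_n(\sigma_v)+S_n^c\,h_{n+1}(\sigma_v)
\qquad(v\in V_n^c,\ c\in\{0,1\}).
\]

\begin{definition}
The space $Y(\bS)$ consists of those $h$ for which
\[
\|h\|=\sum_n\E\|h_n(\tau)\|
+\sum_n\Bigl(\sum_{v\in V_n}\|h[v]\|^{q_n}\Bigr)^{1/q_n}<\infty.
\]
\end{definition}

Let $Z$ be the $\ell_1$-sum of countably many copies of
$L_1(\Omega;W)$ and of the spaces $\ell_{q_n}(V_n;W)$. The map
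$h\mapsto((h_n)_n,(h[v])_v)$ identifies $Y(\bS)$ with a closed
subspace of $Z$. So $Y(\bS)$ is a Banach space of density
$|\Gamma|$. For $v\in V$ and $\xi\in W$, we write $e_v\otimes\xi$
for the element of $Z$ whose $v$-th coordinate is $\xi$ and whose
other components are zero.

Set
\[
k_r(\sigma,\tau)=\frac1{d_r}\sum_{i=1}^{d_r}\sigma(r)_i\,\tau(r)_i.
\]
The \emph{test vector} $y_r(\sigma,\xi)\in Y(\bS)$ is the sequence
whose $r$-th term is $k_r(\sigma,\cdot)\xi$ and whose other terms
vanish.

\begin{lemma}\label{lem:test}
For $n\geq n_0$, $\|\xi\|\leq1$ and $c\in\{0,1\}$ we have
\begin{align}
\E\|y_n(\sigma,\xi)\|&\leq Ct_n^{-4},\label{eq:small}\\
\Av_{v\in V_n}\|y_n(\sigma_v,\xi)-e_v\otimes\xi\|_Z
&\leq Ct_n^{-3},\label{eq:unit}\\
\Av_{v\in V_n^c}\|y_{n+1}(\sigma_v,\xi)-e_v\otimes S_n^c\xi\|_Z
&\leq Ct_n^{-3}.\label{eq:next}
\end{align}
\end{lemma}

\begin{proof}
When either variable is fixed, $k_r$ has $L_2$-norm $t_r^{-5}$ in
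the other. So the $L_1$-component of $y_r(\sigma,\xi)$ has norm at
most $t_r^{-5}$. The coordinate $y_r(\sigma,\xi)[w]$ vanishes
unless $w\in V_{r-1}\cup V_r$, and its norm is at most
$|k_r(\sigma,\sigma_w)|$. By Jensen's inequality and
Fact~\ref{fact:Bonami},
\[
\E\Bigl(\sum_{w\in V_m}|k_n(\sigma,\sigma_w)|^{q_m}\Bigr)^{1/q_m}
\leq Ct_mt_n^{-5}.
\]
Taking $m=n-1$ and $m=n$ gives \eqref{eq:small}.

Let $v\in V_n^c$. Since $k_r(\sigma_v,\sigma_v)=1$, the $v$-th
coordinates of $y_n(\sigma_v,\xi)$ and $y_{n+1}(\sigma_v,\xi)$ are
exactly $\xi$ and $S_n^c\xi$. For $r\in\{n,n+1\}$,
apply \eqref{eq:two} to $k_r\xi$ with $U=I_n$. The remaining
coordinates then contribute at most
$(t_{r-1}+t_r)\,5t_nt_r^{-5}\leq10t_n^{-3}$ on average over $V_n$.
Averaging over a half of $V_n$ at most doubles this bound.
\end{proof}

The next result is the key to Theorem~\ref{thm:main}.

\begin{prop}\label{prop:key}
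There is a sequence $\eps_n\to0$ with the following property. Let
$\bS=(S_n)$ and $\bR=(R_n)$ be sequences of contractions on $W$,
and let $T:Y(\bS)\to Y(\bR)$ be an operator. Then there is
$M\in L(W)$ such that, for all $n\geq n_0$ and $\xi\in W$,
\begin{gather}
\|MS_n-R_nM\|\leq\eps_n\|T\|,\label{eq:inter}\\
\Av_{v\in V_n}\|Ty_n(\sigma_v,\xi)-y_n(\sigma_v,M\xi)\|
\leq\eps_n\|T\|\,\|\xi\|.\label{eq:eigen}
\end{gather}
\end{prop}

\begin{proof}
We may assume that $\|T\|\leq1$. Define $M_r\in L(W)$ by
\[
M_r\xi=\E\,\bigl(Ty_r(\sigma,\xi)\bigr)_r(\sigma).
\]
Fix $n\geq n_0$ and $\xi$ with $\|\xi\|\leq1$. Write $t=t_n$ and
$g^r(\sigma)=Ty_r(\sigma,\xi)$. For $r\in\{n,n+1\}$, $m\leq n$ and
$c\in\{0,1\}$, put
\[
P_{r,m,c}(\sigma,\tau)
=g^r(\sigma)_m(\tau)+R_m^c\,g^r(\sigma)_{m+1}(\tau).
\]
This is a bilinear form which belongs to $\mathcal P_n(W)$, and
$P_{r,m,c}(\sigma,\sigma_w)=g^r(\sigma)[w]$ for $w\in V_m^c$. The
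definition of the norm and \eqref{eq:small} give
\begin{equation}\label{eq:P}
\E\|P_{r,m,c}(\sigma,\tau)\|\leq Ct^{-4},\qquad
\E\|P_{r,m,c}(\sigma,\sigma_w)\|\leq Ct^{-4}\quad(w\in V_m^c).
\end{equation}
We estimate the components of $g^n(\sigma_v)$, for $v\in V_n$, in
three steps.

\smallskip
\emph{Step 1: the coordinate $v$.} For a real bilinear form
$b(\sigma,\tau)=\sum b_{ij}\sigma_i\tau_j$ one has
\[
b(\sigma,\sigma)-\E\,b(\sigma,\sigma)
=\sum_{i<j}(b_{ij}+b_{ji})\sigma_i\sigma_j.
\]
The $L_2$-norm of this function is at most
$\sqrt2\|b\|_2\leq C\|b\|_1$. Apply this to each coordinate of
$P=P_{r,n,c}$ and sum over $\Gamma$. By \eqref{eq:P},
\[
\E\|P(\sigma,\sigma)-\E P(\sigma,\sigma)\|\leq Ct^{-4}.
\]
Different blocks of $\sigma$ are independent, so
$\E P(\sigma,\sigma)$ equals $M_n\xi$ if $r=n$ and
$R_n^cM_{n+1}\xi$ if $r=n+1$. Now \eqref{eq:one} yields
\begin{align}
\Av_{v\in V_n^c}\|g^n(\sigma_v)[v]-M_n\xi\|
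&\leq Ct^{-3},\label{eq:d1}\\
\Av_{v\in V_n^c}\|g^{n+1}(\sigma_v)[v]-R_n^cM_{n+1}\xi\|
&\leq Ct^{-3}.\label{eq:d2}
\end{align}
By \eqref{eq:unit} and \eqref{eq:next},
\[
\Av_{v\in V_n^c}
\|y_{n+1}(\sigma_v,\xi)-y_n(\sigma_v,S_n^c\xi)\|\leq Ct^{-3}.
\]
Apply $T$, take the $v$-th coordinate, and compare \eqref{eq:d2}
with \eqref{eq:d1} for the vector $S_n^c\xi$. As $\xi$ was
arbitrary, we obtain
\[
\|R_n^cM_{n+1}-M_nS_n^c\|\leq Ct_n^{-3}.
\]
The case $c=0$ shows that $(M_n)$ converges in norm to some $M$,
with $\|M-M_n\|\leq Ct_n^{-3}$. The case $c=1$ then gives
$\|MS_n-R_nM\|\leq Ct_n^{-3}$.

\smallskip
\emph{Step 2: the other coordinates in $V_1\cup\dots\cup V_n$.} By
\eqref{eq:P} and \eqref{eq:two},
\[
\Av_{v\in V_n}\ \max_{w\in V_m^c\setminus\{v\}}
\|g^n(\sigma_v)[w]\|\leq Ct^{-3}\qquad(m\leq n,\ c\in\{0,1\}).
\]
Since $\sum_{m\leq n}|V_m|^{1/q_m}\leq2t$, it follows that
\begin{equation}\label{eq:low}
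\Av_{v\in V_n}\sum_{m\leq n}
\Bigl(\sum_{w\in V_m\setminus\{v\}}
\|g^n(\sigma_v)[w]\|^{q_m}\Bigr)^{1/q_m}\leq Ct^{-2}.
\end{equation}

\smallskip
\emph{Step 3: the remaining components.} Let $Q$ be the projection
of $Z$ onto the sum of all the $L_1$-summands and of the summands
$\ell_{q_m}(V_m;W)$ with $m>n$. The norm of $QZ$ is an iterated
$L_p$-norm with all exponents at most $q=q_{n+1}$. For finitely
many $z_i\in QZ$ and independent symmetric signs $\theta_i$,
Minkowski's inequality and the pointwise Khintchine inequality
give the usual cotype estimate
\[
\Bigl(\sum\|z_i\|^q\Bigr)^{1/q}
\leq\Bigl\|\Bigl(\sum|z_i|^q\Bigr)^{1/q}\Bigr\|
\leq\Bigl\|\Bigl(\sum|z_i|^2\Bigr)^{1/2}\Bigr\|
\leq C\,\E\Bigl\|\sum\theta_iz_i\Bigr\|.
\]
Hence, for each $G\subseteq V_n$ with $|G|=t$,
\begin{align*}
\Av_{v\in G}\|Qg^n(\sigma_v)\|
&\leq Ct^{-1/q_{n+1}}\,
\E\Bigl\|\sum_{v\in G}\theta_v\,y_n(\sigma_v,\xi)\Bigr\|\\
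&\leq Ct^{-1/q_{n+1}}\Bigl(t^{1/q_n}
+\sum_{v\in G}\|y_n(\sigma_v,\xi)-e_v\otimes\xi\|_Z\Bigr).
\end{align*}
Average over a partition of $V_n$ into such sets and use
\eqref{eq:unit}. This gives
\begin{equation}\label{eq:high}
\Av_{v\in V_n}\|Qg^n(\sigma_v)\|
\leq C\bigl(t^{1/q_n-1/q_{n+1}}+t^{-2}\bigr).
\end{equation}

\smallskip
Together, \eqref{eq:d1}, \eqref{eq:low} and \eqref{eq:high} bound
the average of $\|g^n(\sigma_v)-e_v\otimes M_n\xi\|_Z$ by a
multiple of the right-hand side of \eqref{eq:high}. By
\eqref{eq:unit} and \eqref{eq:d1}, $\|M_n\|\leq1+Ct_n^{-3}$, and
so $\|M\|\leq1$. Using \eqref{eq:unit} in $Y(\bR)$, we may
therefore replace $e_v\otimes M_n\xi$ by $y_n(\sigma_v,M\xi)$ at
an average cost of $Ct^{-3}$. Thus both assertions hold with
\[
\eps_n=C\,t_n^{1/q_n-1/q_{n+1}}
=C\,2^{-2^n/(200(n+1)(n+2))},
\]
which tends to zero.
\end{proof}

\section{More blocks: rigid families}\label{sec:rigid}

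We now choose the sequences of contractions so that the operator
$M$ above is forced to act as a scalar. The first lemma shows that
countably many operators can do the work of uncountably many.

\begin{lemma}\label{lem:code}
Let $W=\ell_1(\Gamma)$, let $\lambda\leq|\Gamma|$ be a regular
uncountable cardinal, and let $(R_i)_{i<\lambda}$ be contractions
on $W$. There are a space $W'=\ell_1(\Gamma')$ with
$|\Gamma'|=|\Gamma|$ and countably many contractions on
$W\oplus_1W'$ such that, whenever an operator of the form
$M\oplus M'$ commutes with all of them, $M$ commutes with every
$R_i$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of nonempty, finite, strictly decreasing
sequences in $\lambda$, and let $W'=\ell_1(\Delta;W)$. We identify
each ordinal $\alpha<\lambda$ with a sequence of length one, and
write $e_s\otimes\xi$ for the vector with the single entry $\xi$
at $s\in\Delta$. Partition $\Sigma_\lambda$ into stationary sets
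$\Sigma^i$, $i<\lambda$.

Let $Q\in L(W')$ send $e_s\otimes\xi$ to $e_{s^-}\otimes\xi$,
where $s^-$ is $s$ with its last term deleted, and to zero when
$s$ has length one. For $\alpha\in\Sigma^i$ put
\begin{align*}
P(e_\alpha\otimes\xi)&=e_\alpha\otimes\xi,&
F_n(e_\alpha\otimes\xi)&=e_{\alpha_n}\otimes\xi,\\
A(e_\alpha\otimes\xi)&=\xi,&
B(e_\alpha\otimes\xi)&=R_i\xi,
\end{align*}
and let these maps vanish on all the other coordinates. This
defines contractions $P,F_n:W'\to W'$ and $A,B:W'\to W$. Extend
$Q,P,F_n,A,B$ by zero on $W$, and suppose that $M\oplus M'$
commutes with them.

For $\beta<\lambda$, let $W'_\beta$ consist of the vectors
supported on sequences whose last term is at least $\beta$. Then
$W'_0=W'$ and $W'_{\beta+1}=Q(W'_\beta)$, while
$W'_\beta=\bigcap_{\gamma<\beta}W'_\gamma$ for limit $\beta$. By
induction, $M'$ leaves every $W'_\beta$ invariant.

Fix $\xi\in W$ and $i<\lambda$. Supports are countable and
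$\Sigma^i$ is stationary. So there is $\alpha\in\Sigma^i$ such
that, for every $\beta<\alpha$, only ordinals below $\alpha$ occur
in the support of $M'(e_\beta\otimes\xi)$. Put
$x=M'(e_\alpha\otimes\xi)$. Since $Px=x$ and $x\in W'_\alpha$, we
can write
\[
x=\sum_{\gamma\in\Sigma_\lambda,\ \gamma\geq\alpha}
e_\gamma\otimes x_\gamma.
\]
The vector $F_nx=M'(e_{\alpha_n}\otimes\xi)$ is supported below
$\alpha$. If $\gamma\in\Sigma_\lambda$ and $\gamma>\alpha$, its
entry at $\gamma_n$ therefore vanishes for large $n$, that is,
\[
\sum_{\gamma':\ \gamma'_n=\gamma_n}x_{\gamma'}=0.
\]
Each $\gamma'\neq\gamma$ takes part in this sum for only finitely
many $n$. Dominated convergence gives $x_\gamma=0$. Thus
$x=e_\alpha\otimes x_\alpha$. Commutation with $A$ shows that
$x_\alpha=M\xi$, and commutation with $B$ then gives
$MR_i\xi=Bx=R_iM\xi$.
\end{proof}

\begin{lemma}\label{lem:rigid}
For every infinite cardinal $\kappa$ there are a set
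$\Gamma\supseteq\kappa$ of cardinality $\kappa$ and a countable
set $\mathcal R$ of contractions on $\ell_1(\Gamma)$ such that
each operator commuting with $\mathcal R$ acts on the subspace
$\ell_1(\kappa)$ as multiplication by a scalar.
\end{lemma}

\begin{proof}
If countability is not required, such pairs $(\Gamma,\mathcal R)$
exist with $|\mathcal R|=\kappa$: take $\Gamma=\kappa$ and the
matrix units. Choose a pair for which $\nu=|\mathcal R|$ is least,
and suppose that $\nu$ is uncountable.

We can write $\mathcal R$ as a union of fewer than $\nu$ families,
each indexed, possibly with repetitions, by a regular uncountable
cardinal at most $\nu$. One family suffices if $\nu$ is regular,
and $\cf\nu$ families suffice if it is singular. Apply
Lemma~\ref{lem:code} to each family, obtaining spaces $W'_j$. On
the $\ell_1$-sum of $W=\ell_1(\Gamma)$ and all the $W'_j$,
consider the contractions given by the lemma, extended by zero,
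together with the projections onto the summands. There are fewer
than $\nu$ of these operators. Any operator that commutes with
them preserves every summand, and its restriction to $W$ commutes
with $\mathcal R$. This contradicts the minimality of $\nu$.
\end{proof}

For the rest of the paper we fix $\kappa$, $\Gamma$ and
$\mathcal R$ as in this lemma. For $A\subseteq\kappa$ let $\pi_A$
be the coordinate projection of $W=\ell_1(\Gamma)$ onto
$\ell_1(A)$. Let $\bS^A$ be the sequence whose odd terms all equal
$\pi_A$ and whose even terms list each member of $\mathcal R$
infinitely often, in an order that does not depend on $A$. Let
$u\in\ell_1(\kappa)$ be the unit vector at the ordinal $0$. For
$v\in V_n$ put
\[
Y_A=Y(\bS^A),\qquad y_v^A=y_n(\sigma_v,u)\in Y_A.
\]
For $h\in Y_A$, let $\varphi_v(h)$ be the coordinate of $h[v]$ at
$0$. Then $\|\varphi_v\|\leq1$ and $\varphi_v(y_v^A)=1$, so
$\|y_v^A\|\geq1$.

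\begin{prop}\label{prop:chi}
For $A,B\subseteq\kappa$ and each operator $T:Y_A\to Y_B$ there is
a unique real number $\chi(T)$ such that
\begin{equation}\label{eq:chi}
\Av_{v\in V_n}\|Ty_v^A-\chi(T)y_v^B\|\leq\eps_n\|T\|
\qquad(n\geq n_0).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] $\chi(T)=0$ if $A\neq B$.
\item[(b)] $\chi$ is linear, $\chi(\Id)=1$, and
$\chi(ST)=\chi(S)\chi(T)$ whenever $S$ and $T$ are composable
operators between spaces of this family.
\item[(c)] If a bounded net of operators $T_i:Y_A\to Y_B$
converges pointwise to $T$, then $\chi(T_i)\to\chi(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $M$ from Proposition~\ref{prop:key}. By \eqref{eq:inter}, $M$
commutes with $\mathcal R$ and $M\pi_A=\pi_BM$. Hence $M$ acts on
$\ell_1(\kappa)$ as a scalar $\chi(T)$, and \eqref{eq:chi} follows
from \eqref{eq:eigen}. Evaluating $M\pi_A=\pi_BM$ at a unit vector
indexed by a point of the symmetric difference of $A$ and $B$
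gives (a).

Since $\|y_v^B\|\geq1$, at most one scalar makes the left-hand
side of \eqref{eq:chi} tend to zero. This gives uniqueness and
(b). For (c), observe that
\[
|\chi(T_i-T)|\leq\Av_{v\in V_n}\|(T_i-T)y_v^A\|+\eps_n\|T_i-T\|,
\]
and that $V_n$ is finite.
\end{proof}

Say that a Banach space $E$ \emph{detects} a set
$A\subseteq\kappa$ if there are operators $U:Y_A\to E$ and
$R:E\to Y_A$ with $\chi(RU)\neq0$. This is the case, for example,
if $E$ has a complemented subspace isomorphic to $Y_A$. The next
proof follows the counting argument of \cite{JS}.

\begin{lemma}\label{lem:count}
A Banach space $E$ of density at most $\kappa$ detects at most
$\kappa$ subsets of $\kappa$.
\end{lemma}

\begin{proof}
Otherwise there are an integer $m$ and more than $\kappa$ sets $A$
with operators $U_A:Y_A\to E$ and $R_A:E\to Y_A$, of norm at most
$m$, such that $\chi(R_AU_A)=1$. Fix $n\geq n_0$ with
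$m^2\eps_n<1/4$. The finite power $E^{V_n}$ has density at most
$\kappa$, so two distinct such sets $A$ and $B$ satisfy
\[
\|U_Ay_v^A-U_By_v^B\|<\frac1{4m}\qquad(v\in V_n).
\]
For each $v\in V_n$ we have
\[
1\leq\|y_v^B-R_BU_By_v^B\|+\|R_B(U_By_v^B-U_Ay_v^A)\|
+\|R_BU_Ay_v^A\|.
\]
Since $\chi(R_BU_B)=1$ and $\chi(R_BU_A)=0$, each of the three
terms has average less than $1/4$ over $V_n$, a contradiction.
\end{proof}

\section{Examples containing a prescribed space}\label{sec:main}

Let $E$ have density at most $\kappa$, and let $J$ be a collection
of $\kappa$ subsets of $\kappa$, none of them detected by $E$.
Split $J$ into parts $J_0,J_1,\dots$ of cardinality $\kappa$.

Set $X_0=E$. Given a Banach space $X_k$ of density at most
$\kappa$, choose functionals $(f_A)_{A\in J_k}$ in the unit ball
of $X_k^*$ such that $\|x\|=\sup_Af_A(x)$ for all $x\in X_k$. Let
\[
X_{k+1}=X_k\oplus\Bigl(\bigoplus_{A\in J_k}Y_A\Bigr)_{c_0},
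\]
with the norm
\begin{equation}\label{eq:norm}
\|(x,(h_A))\|=\max\Bigl\{\|x\|,\ \tfrac12\sup_{A}\|h_A\|,\
\sup_{A,\,v}|f_A(x)+\varphi_v(h_A)|\Bigr\},
\end{equation}
where $A$ runs over $J_k$ and $v$ over $V$. This norm is
equivalent to the usual ones on the direct sum. It extends the
norm of $X_k$, and the natural projection onto $X_k$ is
contractive.

Let $X=X(E,J)$ be the completion of $\bigcup_kX_k$. It has density
$\kappa$. The natural projections $P_k:X\to X_k$ are contractive
and converge pointwise to the identity. In particular, $E$ is
$1$-complemented in $X$. For $A\in J_k$, let $i_A:Y_A\to X$ be the
inclusion and let $Q_Ax$ be the $A$-th coordinate of $P_{k+1}x$.
Define
\[
\chi_A(T)=\chi(Q_ATi_A)\qquad(T\in L(X)).
\]

\begin{lemma}\label{lem:mult}
For every $A\in J$, the functional $\chi_A$ is multiplicative on
$L(X)$.
\end{lemma}

\begin{proof}
Let $S,T\in L(X)$. For a finite set $F\subseteq J$ that contains
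$A$, put $P_F=P_0+\sum_{B\in F}i_BQ_B$. The space $E$ does not
detect $A$, so $\chi(Q_ASP_0Ti_A)=0$. By parts (a) and (b) of
Proposition~\ref{prop:chi},
\[
\chi_A(SP_FT)=\sum_{B\in F}\chi(Q_ASi_B)\,\chi(Q_BTi_A)
=\chi_A(S)\chi_A(T).
\]
Fix $k$ with $A\in J_0\cup\dots\cup J_{k-1}$. The space $X_k$ is
naturally isomorphic to the direct sum of $E$ and the $c_0$-sum of
the $Y_B$ with $B$ in this union. Hence, as $F$ increases through
the finite subsets of the union, the operators $P_F$ form a
bounded net that converges pointwise to $P_k$. Part (c) of the
proposition gives $\chi_A(SP_kT)=\chi_A(S)\chi_A(T)$. Let
$k\to\infty$ and use (c) once more.
\end{proof}

\begin{prop}\label{prop:DE}
If $T\in L(X)$ and $\chi_A(T)\geq0$ for all $A\in J$, then $T$
satisfies the Daugavet equation.
\end{prop}

\begin{proof}
Let $\eps>0$. Since $\bigcup_kX_k$ is dense and $P_k\to\Id$
pointwise, there are $k$ and $x\in X_k$ with $\|x\|\leq1$ and
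$\|P_kTx\|>\|T\|-\eps$. Choose $A\in J_k$ so that $f=f_AP_k$
satisfies $f(Tx)>\|T\|-\eps$. Put $s=1-f(x)\in[0,2]$ and, for
$v\in V$,
\[
z_v=x+s\,i_Ay_v^A,\qquad g_v=f+\varphi_vQ_A,\qquad
\eta_v=\|y_v^A-e_v\otimes u\|_Z.
\]
We have $\|y_v^A\|\leq1+\eta_v$, $\varphi_v(y_v^A)=1$, and
$|\varphi_w(y_v^A)|\leq\eta_v$ for $w\neq v$. So \eqref{eq:norm}
gives
\[
\|g_v\|\leq1,\qquad\|z_v\|\leq1+2\eta_v,\qquad g_v(z_v)=1.
\]
Moreover, $g_v(Tz_v)=f(Tx)+s\chi_A(T)+r_v$, where
\[
r_v=s\,f(Ti_Ay_v^A)+\varphi_v(Q_ATx)
+s\,\varphi_v\bigl(Q_ATi_Ay_v^A-\chi_A(T)y_v^A\bigr).
\]

We claim that $\Av_{v\in V_n}(\eta_v+|r_v|)\to0$. For $\eta_v$
this is \eqref{eq:unit}, and for the third term of $r_v$ it is
\eqref{eq:chi}. For the second term, note that
$\max_{v\in V_n}\|h[v]\|\to0$ for each $h\in Y_A$. For the first,
extend $fTi_A$ to a functional $\psi\in Z^*$. Then
\[
\sum_{v\in V_n}|\psi(e_v\otimes u)|
\leq\|\psi\|\,|V_n|^{1/q_n}\leq\|\psi\|\,t_n,
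\]
so the average of $|\psi(y_v^A)|$ is at most
$\|\psi\|(t_n^{-199}+Ct_n^{-3})$. This proves the claim.

We can therefore choose $v$ with both $\eta_v$ and $|r_v|$
arbitrarily small. Since $s\chi_A(T)\geq0$,
\[
(1+2\eta_v)\|\Id+T\|\geq g_v(z_v+Tz_v)\geq1+\|T\|-\eps-|r_v|.
\]
It follows that $\|\Id+T\|\geq1+\|T\|-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count}, there are $2^\kappa$ subsets of $\kappa$
which $E$ does not detect. Divide them into $2^\kappa$ disjoint
collections $J$, each of cardinality $\kappa$. Every space
$X=X(E,J)$ has density $\kappa$ and contains $E$ as a
$1$-complemented subspace. For $T\in L(X)$ and $A\in J$,
Lemma~\ref{lem:mult} gives $\chi_A(T^2)=\chi_A(T)^2\geq0$. By
Proposition~\ref{prop:DE}, $X$ is extremely non-complex.

If $X(E,J')$ is isomorphic to $X(E,J)$, then $X(E,J)$ detects
every member of $J'$. By Lemma~\ref{lem:count}, for a given $J$
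this happens for at most $\kappa$ of the collections $J'$. Hence
our spaces fall into $2^\kappa$ isomorphism classes.
\end{proof}

\begin{remark}
The proof gives more than the definition requires. On $X(E,J)$ the
Daugavet equation holds for every operator
$T_1^2+\dots+T_m^2+S$, where $S$ lies in the closed two-sided
ideal generated by the commutators and by the operators that
factor through $E$. Indeed, every $\chi_A$ vanishes on this ideal.
\end{remark}

\begin{remark}\label{rem:BAP}
For $\kappa=\omega$, the space $X$ in Theorem~\ref{thm:main}
cannot always have the bounded approximation property, even if $E$
has a basis. Let $E$ be a space with a basis which contains a
complemented copy of every separable space with the bounded
approximation property \cite{Kadec,Pelczynski}. Suppose that $X$
is separable, has that property, and contains a complemented copy
of $E$. Then $X\cong\ell_2(X)\oplus F$ for some $F$, and so
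\[
X\cong\ell_2(X)\oplus\ell_2(X)\oplus F\cong\ell_2(X)\oplus X
\cong\ell_2(X).
\]
Thus $X$ is isomorphic to its square and has a complex structure.
\end{remark}

\end{document}
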